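\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=28truemm]{geometry}
\usepackage{hyperref}

\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Shellsort with geometric increments]{The worst case of Shellsort with geometric increments for almost every ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{68W40, 68P10, 11D07, 11J83}
\keywords{Shellsort, Frobenius number, integer parts of powers, metric Diophantine approximation}

\begin{abstract}
Shellsort sorts $N$ keys by a series of passes, one for each element of a set of increments. We show that for almost every $\alpha>1$, the increments $\lfloor \alpha^n\rfloor$ $(n=1,2,\ldots)$, together with $1$, lead to
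\[
N\exp\Bigl(\sqrt{2\log\alpha\,\log N}+O\bigl((\log N)^{1/3}\bigr)\Bigr)
\]
comparisons in the worst case. The same holds for increments of Tokuda's type, and no sequence whose $n$th term has order $\alpha^n$ gives a smaller main term. The main step is to prove that for almost every $\alpha>1$, the Frobenius number of $\lfloor\alpha^n\rfloor,\lfloor\alpha^{n+1}\rfloor,\ldots$ is $\alpha^{n+\sqrt{2n}+O(n^{1/3})}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $h$ and $N$ be positive integers. An array $(a_1,\ldots,a_N)$ of distinct real numbers, called \textit{keys}, is \textit{$h$-sorted} if $a_i<a_{i+h}$ whenever $1\le i\le N-h$. An \textit{$h$-pass} sorts, by straight insertion, the keys in each residue class of positions modulo $h$. A \textit{set of increments} is a set $H$ of positive integers containing $1$. \textit{Shellsort} performs an $h$-pass for each $h\in H$ with $h<N$, in decreasing order of $h$. We write $W(N;H)$ for the largest number of comparisons that it makes on an array of length $N$. Our subject is the size of $W(N;H)$ when $H$ is a rounded geometric progression. The basic example is
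\[
G(\alpha)=\{1\}\cup\{\lfloor \alpha^n\rfloor \colon n=1,2,\ldots\}\qquad(\alpha>1).
\]
If $\alpha$ is an integer, then positions in different classes modulo $\alpha$ are not compared before the last pass, and $W(N;G(\alpha))$ has order $N^2$. Papernov and Stasevich \cite{PS} showed that the shifted increments $2^n+1$ reduce the cost to $O(N^{3/2})$. Pratt \cite{Pratt} proved that the exponent $3/2$ is sharp for a class of such perturbations of progressions with an integral ratio.

Better bounds were obtained by building arithmetic structure into the increments. Pratt \cite{Pratt} reached $O(N(\log N)^2)$ with the numbers $2^i3^j$, at the price of about $(\log N)^2$ passes. With $O(\log N)$ passes, Sedgewick \cite{Sedgewick86} obtained $O(N^{4/3})$. For each $\alpha>1$, Incerpi and Sedgewick \cite{IS} constructed a set $H$ with about $\log N/\log\alpha$ elements below $N$ such that
\begin{equation}\label{eq-IS}
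W(N;H)\le N\exp\Bigl((1+o(1))\sqrt{8\log\alpha\,\log N}\Bigr).
\end{equation}
Their increments are products, arranged so that nearby increments have large common divisors. Bounds of the same shape come from Chazelle's variant of Pratt's set, which depends on $N$ (see \cite{Sedgewick96}). In the other direction, Poonen \cite{Poonen} showed that $p$ passes cost $\Omega(N^{1+c/\sqrt p})$ in the worst case for an absolute constant $c>0$; see also Plaxton and Suel \cite{PlaxtonSuel}. Thus \eqref{eq-IS} has the right shape for a logarithmic number of passes.

Many increments recommended on experimental grounds have no such structure. They are rounded geometric progressions with a non-integral ratio, and the classical argument based on the coprimality of nearby increments does not take the exponent below $3/2$. Weiss and Sedgewick \cite{WS} suggested that increments of practical interest have a running time of the form $N^{1+\epsilon/\sqrt{\log N}}$. For geometric increments, we put the problem as follows.

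\begin{question}\label{Question-main}
Is $W(N;G(\alpha))=N^{1+(\epsilon+o(1))/\sqrt{\log N}}$ for a typical real number $\alpha>1$ and some $\epsilon=\epsilon(\alpha)$? If so, what is $\epsilon$?
\end{question}

We are not aware of any earlier upper bound with an exponent below $3/2$ for a typical ratio. We answer Question~\ref{Question-main} in the sense of Lebesgue measure.

\begin{theorem}\label{Theorem-main1}
For almost every $\alpha>1$, we have
\begin{equation}\label{eq-main}
W(N;G(\alpha))=N\exp\Bigl(\sqrt{2\log\alpha\,\log N}+O_\alpha\bigl((\log N)^{1/3}\bigr)\Bigr)\qquad(N\ge2).
\end{equation}
\end{theorem}

Hence $\epsilon=\sqrt{2\log\alpha}$, which is half of the constant in \eqref{eq-IS}. Theorem~\ref{Theorem-lower} below shows that no sequence whose $n$th term has order $\alpha^n$ gives a smaller constant.

It also follows that the average number of comparisons with $G(\alpha)$ is $N^{1+o(1)}$ for almost every $\alpha$, although we do not determine that average more precisely. Du and Wan \cite{DuWan} recently proved that for each $N$, some set of $O(\log N)$ increments needs only $O(N\log N)$ comparisons on average. By Poonen's theorem, their result has no analogue for the worst case.

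Another widely used family is
\[
G^*(\alpha)=\left\{\left\lceil \frac{\alpha^n-1}{\alpha-1}\right\rceil\colon n=1,2,\ldots\right\}.
\]
Tokuda \cite{Tokuda} proposed it with $\alpha=9/4$, and Lee \cite{Lee} adjusted the ratio by experiment.

\begin{theorem}\label{Theorem-main2}
For almost every $\alpha>1$, the formula \eqref{eq-main} holds with $G^*(\alpha)$ in place of $G(\alpha)$.
\end{theorem}

In contrast, Zang \cite{Zang} proved a lower bound $\Omega(N^{1+\delta})$ with a fixed $\delta>0$ for Tokuda's ratio $9/4$. Together with the integral case, this shows that neither theorem extends to all $\alpha$. Our proofs are metric, and they do not verify \eqref{eq-main} for any explicitly given ratio.

\begin{notation}
We write $\N=\{1,2,\ldots\}$, and $\log$ is the natural logarithm. The symbol $\Leb$ stands for Lebesgue outer measure on $\R$. Both $f\ll g$ and $g\gg f$ mean $f=O(g)$, and $f\asymp g$ means $f\ll g\ll f$. For $\alpha>1$ and $x\ge1$, we put
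\[
E_\alpha(x)=\exp\sqrt{2\log\alpha\,\log x}.
\]
For $P=\sum_i p_iX^i\in\Z[X]$ and $x>1$, we put $\|P\|_x=\sum_i|p_i|x^i$. This norm is subadditive and submultiplicative.
\end{notation}

\section{General Results}

Let $H$ be a set of increments, and let $D\ge1$ be real. Let $S_D(H)$ be the set of all finite sums of elements of $H\cap(D,\infty)$, where repetitions and the empty sum are allowed. Its \textit{Frobenius number} is
\[
F(D;H)=\sup\bigl(\N\setminus S_D(H)\bigr)\in\N\cup\{\infty\},
\]
which is non-decreasing in $D$. We call $H$ \textit{$\alpha$-sparse} if there is an integer $C\ge0$ such that
\begin{equation}\label{eq-sparse}
\#\bigl(H\cap(x,\alpha^ux]\bigr)\le u+C\qquad\text{for all real $x\ge1$ and $u\ge0$}.
\end{equation}
This is the case if the $n$th element of $H$ has order $\alpha^n$.

\begin{theorem}\label{Theorem-lower}
Let $\alpha>1$, and let $H$ be an $\alpha$-sparse set of increments. For all large $D$ and $N$, we have
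\[
F(D;H)\gg D\,E_\alpha(D)\qquad\text{and}\qquad W(N;H)\gg \frac{N E_\alpha(N)}{\log N},
\]
with constants depending only on $\alpha$ and $C$.
\end{theorem}

This is a form of the lower bounds of Poonen \cite{Poonen} and of Plaxton and Suel \cite{PlaxtonSuel}. We follow their plan, which is to count the sums of large increments and to find a disordered input that is already sorted for those increments. We include a proof because we need the exact constant in $E_\alpha$.

Our main result is the matching upper bound. Let $\xi,\eta\colon(1,\infty)\to\R$ be continuously differentiable functions with $\xi>0$. For $n\in\N$ and $x>1$, put
\[
\phi_n(x)=\xi(x)x^n+\eta(x),\qquad h_n(x)=\lfloor\phi_n(x)\rfloor.
\]

\begin{theorem}\label{Theorem-upper}
Fix $\xi$ and $\eta$ as above. Almost every $\alpha>1$ has the following property. If a set of increments $H$ differs from $\{h_n(\alpha)\colon n\in\N\}$ in finitely many elements, then for all $D,N\ge2$,
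\begin{align}
F(D;H)&\le D\,E_\alpha(D)\exp\bigl(O((\log D)^{1/3})\bigr),\label{eq-upperF}\\
W(N;H)&\le N E_\alpha(N)\exp\bigl(O((\log N)^{1/3})\bigr).\label{eq-upperW}
\end{align}
The constants may depend on $\alpha$, $\xi$, $\eta$, and $H$.
\end{theorem}

The sets in Theorem~\ref{Theorem-upper} are $\alpha$-sparse, so Theorem~\ref{Theorem-lower} applies to them as well. The choice $\xi=1$, $\eta=0$ gives Theorem~\ref{Theorem-main1}. The choice $\xi(x)=1/(x-1)$, $\eta(x)=1-1/(x-1)$ gives Theorem~\ref{Theorem-main2}, because then $h_n(\alpha)=\lceil(\alpha^n-1)/(\alpha-1)\rceil$ for all $n\ge2$ and all transcendental $\alpha$.

The Frobenius number of a fixed number of independent random generators is well understood; see Marklof \cite{Marklof}. In \eqref{eq-upperF}, the number of relevant generators has order $\sqrt{\log D}$, and they all depend on a single parameter. We construct economical integer combinations of the generators of every order of magnitude, and then represent an arbitrary integer greedily. The pigeonhole principle supplies a combination that is very small or zero at a given parameter. At most nearby parameters, the same combination has the size we want. We use this observation for the powers $x^n$ in Section~\ref{Section-Coverings}, and for their integer parts in Section~\ref{Section-Sizes}.

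\section{Frobenius numbers}

The first lemma is the standard connection between Shellsort and the Frobenius problem (see \cite{IS,Sedgewick86}).

\begin{lemma}\label{Lemma-pass}
For every set of increments $H$ and every $N\ge2$, we have
\[
W(N;H)\le N\sum_{h\in H,\ h<N}\left(\frac{F(h;H)}{h}+1\right).
\]
\end{lemma}

\begin{proof}
An $h'$-sorted array remains $h'$-sorted after an $h$-pass \cite[Section~5.2.1, Theorem~K]{Knuth}, and every array of length $N$ is $h'$-sorted for $h'\ge N$. Thus, when the $h$-pass begins, the array is $h'$-sorted for all $h'\in H$ with $h'>h$. By transitivity, $a_{i-d}<a_i$ whenever $d\in S_h(H)$ and $0<d<i$. Therefore at most $F(h;H)/h$ of the keys $a_{i-h},a_{i-2h},\ldots$ exceed $a_i$. The insertion of $a_i$ makes one comparison with each of these keys and at most one more.
\end{proof}

\begin{lemma}\label{Lemma-count}
Suppose that $H$ satisfies \eqref{eq-sparse}, and put $C_1=C+\log2/\log\alpha$. For all real $D\ge1$ and all integers $\rho\ge0$, we have
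\[
\#\bigl(S_D(H)\cap[0,\alpha^\rho D]\bigr)\le\alpha^{(\rho+C_1)^2/2}.
\]
\end{lemma}

\begin{proof}
Let $b_1<\cdots<b_k$ be the elements of $H\cap(D,\alpha^\rho D]$. By \eqref{eq-sparse}, we have $k\le\rho+C$ and $b_i\ge\alpha^{i-C}D$. In a sum not exceeding $\alpha^\rho D$, the multiplicity of $b_i$ can therefore take at most $2\alpha^{\rho+C-i}$ values. The number of such sums is at most
\[
2^{\rho+C}\alpha^{(\rho+C)^2/2}\le\alpha^{(\rho+C_1)^2/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{Theorem-lower}}

Let $D$ be large, and take $\rho=\lfloor\sqrt{2\log D/\log\alpha}-C_1\rfloor$. By Lemma~\ref{Lemma-count}, the interval $[0,\alpha^\rho D]$ contains at most $D$ elements of $S_D(H)$. Hence $F(D;H)\ge(\alpha^\rho-1)D-1\gg DE_\alpha(D)$.

For the second assertion, let $N$ be large, and now put
\[
\rho=\bigl\lfloor\sqrt{2\log N/\log\alpha}-C_1-1\bigr\rfloor,\qquad D=N\alpha^{-\rho},\qquad \Lambda=\left\lfloor\frac{N}{2\log N}\right\rfloor,\qquad S=S_D(H).
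\]
Lemma~\ref{Lemma-count} gives $\#(S\cap[0,N])\ll N/E_\alpha(N)$, so this cardinality is at most $\Lambda/2$. The numbers $\#(S\cap[0,j\Lambda))$, for integers $1\le j\le2\log N$, lie between $1$ and $N$, and so they cannot double at every step. Thus there is $L\in\N$ with $L+\Lambda\le N$ such that the sets
\[
A=S\cap[0,L),\qquad A'=S\cap[0,L+\Lambda)
\]
satisfy $\#A'\le2\#A$.

Put $p=1/(2\#A')$. Let $Z$ be a random set that contains each integer of $[-N,N]$ independently with probability $p$. For $1\le i\le N$, define
\[
f(i)=\max\bigl(\{i\}\cup\{z+L+\Lambda\colon z\in Z,\ i-z\in S\}\bigr).
\]
Let $a_i$ be the rank of $(f(i),i)$ in the lexicographic order. If $h\in H$ and $h>D$, then $S+h\subseteq S$, and so $f(i)\le f(i+h)$. Hence $(a_1,\ldots,a_N)$ is $h$-sorted for all such $h$.

We count the inversions of this array, that is, the pairs $i<j$ with $a_i>a_j$. Let $1\le i\le N-\Lambda$ and $1\le d\le\Lambda$, and put $A_d=\{a\in A\colon a+d\notin A'\}$. If $Z$ meets $i-A_d$, then $f(i)>i+\Lambda$. If $Z$ misses $i+d-A'$, then $f(i+d)=i+d$. The sets $i-A_d$ and $i+d-A'$ are disjoint, so $(i,i+d)$ is an inversion with probability at least
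\[
\bigl(1-(1-p)^{\#A_d}\bigr)(1-p\#A')\ge\frac{p\#A_d}{4}.
\]
Moreover,
\[
\sum_{d=1}^{\Lambda}\#A_d\ge\#A\,(\Lambda-\#A')\ge\frac{\Lambda\#A}{2}\ge\frac{\Lambda}{8p}.
\]
Therefore some choice of $Z$ gives at least $(N-\Lambda)\Lambda/32$ inversions.

On this input, the passes with $h>D$ move nothing. Each later pass is a series of exchanges of keys at distance $h\le D$, with at least one comparison for each exchange. Such an exchange removes fewer than $2D$ inversions. It follows that
\[
W(N;H)\ge\frac{(N-\Lambda)\Lambda}{64D}\gg\frac{N\alpha^\rho}{\log N}\gg\frac{NE_\alpha(N)}{\log N},
\]
and Theorem~\ref{Theorem-lower} is proved.

\section{Construction of Coverings}\label{Section-Coverings}

For the rest of the paper, we fix $1<s<t$. It is enough to prove Theorem~\ref{Theorem-upper} for almost every $\alpha\in[s,t]$. Implied constants may depend on $s$, $t$, $\xi$, and $\eta$, and estimates involving a variable $x\in[s,t]$ are uniform in $x$.

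We need two classical facts about a real polynomial $P$ of degree $d\ge1$ on a bounded interval $J$. They are due to Chebyshev and to Remez, respectively (see \cite[Chapters~2 and~5]{BE} and \cite{BG}):
\begin{enumerate}\renewcommand{\theenumi}{P\arabic{enumi}}\renewcommand{\labelenumi}{(\theenumi)}
\item\label{P1} if the leading coefficient of $P$ has absolute value at least $1$, then $\sup_J|P|\ge2(\Leb(J)/4)^d$;
\item\label{P2} for every $\delta>0$, we have $\Leb(\{x\in J\colon|P(x)|\le\delta\sup_J|P|\})\le4\delta^{1/d}\Leb(J)$.
\end{enumerate}
The next proof compares the set where a polynomial is very small with the larger set where it is fairly small. This device is familiar from the work of Sprind\v{z}uk \cite{Sprindzuk}, of Kleinbock and Margulis \cite{KM}, and of Beresnevich and Velani \cite{BV}. Here the degree tends to infinity.

\begin{lemma}\label{Lemma-gap}
For almost every $\alpha\in[s,t]$ and all large $y\in\N$, there is $P\in\Z[X]$ such that
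\begin{equation}\label{eq-gap}
e^{-y}<|P(\alpha)|<e^{-y+y^{3/5}},\qquad \log\|P\|_\alpha\le\sqrt{2y\log\alpha}+\log y.
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ be large, put $w=y^{3/5}$, and let $\mathcal E_y$ be the set of $\alpha\in[s,t]$ for which no $P\in\Z[X]$ satisfies \eqref{eq-gap}. We cover $\mathcal E_y$ by intervals in which it has small relative measure.

Take $x\in\mathcal E_y$, and put $k=\lceil\sqrt{2y/\log x}\,\rceil+2$. There are more than $x^{k(k+1)/2}$ integer polynomials $\sum_{i<k}p_iX^i$ with $0\le p_i\le x^{k-i}$, and their values at $x$ lie in $[0,kx^k]$. The difference of two of them is a non-zero $P\in\Z[X]$ with
\[
\|P\|_x\le kx^k,\qquad |P(x)|\le2kx^{-k(k-1)/2}\le e^{-y}.
\]
Since $|P(x)|<1$, the degree $d$ of $P$ satisfies $1\le d<k\ll\sqrt y$.

Let $J_x$ be the connected component of $\{z\in\R\colon|P(z)|<e^{-y+w}\}$ that contains $x$. It is a bounded open interval, and $\sup_{J_x}|P|=e^{-y+w}$. By \eqref{P1},
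\[
\Leb(J_x)\le4e^{-(y-w)/d}\le1/y.
\]
Consequently, every $x'\in J_x\cap[s,t]$ satisfies
\[
\log\|P\|_{x'}\le\log(kx^k)+O(1)\le\sqrt{2y\log x'}+\tfrac12\log y+O(1).
\]
Thus both upper bounds in \eqref{eq-gap} hold for $P$ at $x'$. If $x'$ also lies in $\mathcal E_y$, then the lower bound must fail, that is, $|P(x')|\le e^{-y}$. Now \eqref{P2} gives
\begin{equation}\label{eq-relative}
\Leb(\mathcal E_y\cap J_x)\le4e^{-w/d}\Leb(J_x)\le4\exp(-cy^{1/10})\Leb(J_x)
\end{equation}
with a constant $c>0$.

For a fixed $y$, the degrees and coefficients of the polynomials above are bounded, so only finitely many distinct intervals $J_x$ occur. Choose a minimal subfamily that covers $\mathcal E_y$. No point lies in three of its members, since among three intervals with a common point, one is contained in the union of the other two. All members lie in $[s-1,t+1]$, so their total length is $O(1)$. By \eqref{eq-relative}, we obtain $\Leb(\mathcal E_y)\ll\exp(-cy^{1/10})$. The Borel--Cantelli lemma completes the proof.
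\end{proof}

\begin{lemma}\label{Lemma-dense}
For almost every $\alpha\in[s,t]$, the following holds for all large real $y$. For every $z\in[-1,1]$, there is $P\in\Z[X]$ such that
\[
|z-P(\alpha)|\le e^{-y},\qquad\log\|P\|_\alpha\le\sqrt{2y\log\alpha}+2y^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be as in Lemma~\ref{Lemma-gap}, and let $y_0=y_0(\alpha)$ be large. We first show, by induction on $\lceil y\rceil$, that for every real $y\ge0$ there is $P_y\in\Z[X]$ with
\begin{equation}\label{eq-Py}
e^{-y}\le|P_y(\alpha)|\le e^{y_0-y},\qquad\log\|P_y\|_\alpha\le\sqrt{2y\log\alpha}+y^{1/3}.
\end{equation}
For $y\le y_0$, take $P_y=1$. For $y>y_0$, let $P$ be the polynomial that Lemma~\ref{Lemma-gap} provides for $\lfloor y\rfloor$, and put $y'=y+\log|P(\alpha)|$. Then $0<y'<y^{3/5}+1\le y-1$. The product $P_y=PP_{y'}$ satisfies \eqref{eq-Py}, because
\[
\log y+\sqrt{2y'\log\alpha}+(y')^{1/3}=O(y^{3/10}),
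\]
which is at most $y^{1/3}$ when $y_0$ is large.

Now let $z\in[-1,1]$ and $k=\lceil y+y_0\rceil$. Divide $z$ with remainder by $P_0(\alpha)$, divide the remainder by $P_1(\alpha)$, and continue up to $P_k(\alpha)$, always rounding the quotient towards zero. We obtain integers $c_j$ with
\[
|c_j|\le e^{y_0+1},\qquad\Bigl|z-\sum_{j=0}^kc_jP_j(\alpha)\Bigr|\le|P_k(\alpha)|\le e^{-y}.
\]
The norm of $\sum_jc_jP_j$ is at most $(k+1)e^{y_0+1}\exp(\sqrt{2k\log\alpha}+k^{1/3})$, which is small enough for large $y$.
\end{proof}

\section{Integer parts}\label{Section-Parts}

As $n\to\infty$, we have
\begin{equation}\label{eq-phi}
h_n(x)=\xi(x)x^n+O(1),\qquad\phi_n'(x)=(1+o(1))\,n\xi(x)x^{n-1}
\end{equation}
on $[s,t]$. From now on $n$ is large, so that $\phi_n$ is positive and increasing there. An \textit{$n$-cell} is a non-empty set of the form $\{x\in[s,t]\colon h_n(x)=b\}$. It is an interval that contains its left endpoint. The following properties hold, where $x$ and $x'$ lie in the same $n$-cell $I$:
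\begin{enumerate}\renewcommand{\theenumi}{C\arabic{enumi}}\renewcommand{\labelenumi}{(\theenumi)}
\item\label{C1} $(x'/x)^v=1+o(1)$ uniformly for $0\le v\le2n$;
\item\label{C2} $\Leb(I)\ll n^{-1}x^{-n}$;
\item\label{C3} $|h_{n+v}(x')-h_{n+v}(x)|\ll x^v$ for integers $0\le v\le n$;
\item\label{C4} the sum of $n^{-1}z^{-n}$ over the left endpoints $z$ of all $n$-cells is $O(1)$.
\end{enumerate}
Indeed, \eqref{eq-phi} first gives $\Leb(I)\ll n^{-1}s^{-n}$, which implies \eqref{C1}. Then \eqref{C2} and \eqref{C3} follow from \eqref{eq-phi} and the mean value theorem. At the left endpoints $z\ne s$, the numbers $\phi_n(z)\asymp z^n$ are distinct positive integers of size $O(t^n)$, so \eqref{C4} follows from the usual bound for the harmonic series.

We use the parameters
\begin{equation}\label{eq-parameters}
r=\bigl\lceil\sqrt{2n}+2(\log s)^{-2/3}n^{1/3}\bigr\rceil,\qquad B=\bigl\lceil\exp(n^{1/3})\bigr\rceil.
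\end{equation}
For $P=\sum_ip_iX^i\in\Z[X]$, define the integer
\[
V_n(P;x)=\sum_ip_ih_{n+i}(x).
\]
It is additive in $P$, and \eqref{eq-phi} gives
\begin{equation}\label{eq-V}
V_n(P;x)=\xi(x)x^nP(x)+O(\|P\|_x).
\end{equation}
Let $\mathcal D_n$ be the set of $x\in[s,t]$ such that every $z\in[-1,1]$ is within $x^{-n}$ of $P(x)$ for some $P\in\Z[X]$ with $\|P\|_x\le x^r$. By Lemma~\ref{Lemma-dense} with $y=n\log\alpha$, almost every $\alpha\in[s,t]$ belongs to $\mathcal D_n$ for all large $n$.

\begin{lemma}\label{Lemma-reduce}
Let $x\in\mathcal D_n$ and $b\in\Z$. There are $c\in\Z$ and $P\in\Z[X]$ such that
\[
b=V_n(c+P;x)+O(x^r),\qquad|c|\ll|b|x^{-n}+1,\qquad\|P\|_x\le x^r.
\]
\end{lemma}

\begin{proof}
Write $b=ch_n(x)+b_1$ with $|b_1|\le h_n(x)/2$. Apply the definition of $\mathcal D_n$ to $z=b_1/(\xi(x)x^n)$, and use \eqref{eq-V}.
\end{proof}

We also need to exclude small common divisors.

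\begin{lemma}\label{Lemma-gcd}
For almost every $\alpha\in[s,t]$ and all large $n$, no integer $q$ with $2\le q\le B^2$ divides all of $h_n(\alpha),\ldots,h_{n+r}(\alpha)$.
\end{lemma}

\begin{proof}
Fix $k\in\N$ with $s^k\ge20$, and let $q\ge2$. For $m\ge n$, give an $m$-cell $I$ with left endpoint $z$ the weight $\omega(I)=m^{-1}z^{-m}$. On $I$, we have $\phi_{m+k}'/\phi_m'=(1+o(1))z^k$, so $\phi_{m+k}$ increases by at most $(1+o(1))z^k$. Hence $I$ meets at most $(1+o(1))z^k/2+2$ of the $(m+k)$-cells on which $q\mid h_{m+k}$. By \eqref{C1}, each of these has weight $(1+o(1))z^{-k}\omega(I)$. Their total weight is therefore at most $\frac23\omega(I)$.

Let $\mathcal G$ be the set of $x\in[s,t]$ such that $q$ divides $h_n(x),\ldots,h_{n+r}(x)$. Let $\Omega_j$ be the total weight of the $(n+jk)$-cells that meet $\mathcal G$. We have just seen that $\Omega_j\le\frac23\Omega_{j-1}$ for $1\le j\le r/k$, and $\Omega_0\ll1$ by \eqref{C4}. Thus \eqref{C2} gives $\Leb(\mathcal G)\ll(2/3)^{r/k}$, uniformly in $q$. By \eqref{eq-parameters}, the series $\sum_nB^2(2/3)^{r/k}$ converges, and the Borel--Cantelli lemma applies.
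\end{proof}

\section{Combinations of prescribed size}\label{Section-Sizes}

The rounding error in Lemma~\ref{Lemma-reduce} may be as large as $x^r$. To reach smaller scales, we use the fact that $h_{n+i}$ has many more jumps than $h_{n+j}$ when $i-j$ is large.

\begin{lemma}\label{Lemma-ladder}
For almost every $\alpha\in[s,t]$, all large $n$, and all integers $0\le u\le n+r$, there is $R\in\Z[X]$ such that
\begin{equation}\label{eq-ladder}
\|R\|_\alpha\le B^3\alpha^r,\qquad\alpha^u/4\le|V_n(R;\alpha)|\le B^2\alpha^u.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal F_{n,u}$ be the set of $\alpha\in\mathcal D_n$ for which no $R$ satisfies \eqref{eq-ladder}. If $r<u\le n+r$, then this set is empty: apply Lemma~\ref{Lemma-reduce} with $b=\lfloor B\alpha^u\rfloor$, and take $R=c+P$. Now let $0\le u\le r$, and put
\[
g=\lceil n^{1/10}\rceil,\qquad\nu=\lceil n^{1/5}\rceil,\qquad i_l=r-u+(l+1)g\quad(1\le l\le\nu).
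\]
We shall prove that
\begin{equation}\label{eq-Fbound}
\Leb(\mathcal F_{n,u})\ll\nu s^{-g}.
\end{equation}
This bound is summable over $n$ and $0\le u\le r$. Since almost every $\alpha$ lies in $\mathcal D_n$ for all large $n$, the assertion then follows from the Borel--Cantelli lemma.

\smallskip
\textit{Step 1: an exact relation.} Take $x\in\mathcal F_{n,u}$, and put $T=\lceil x^u\rceil$. Consider the $B^\nu$ polynomials
\[
Q=T\sum_{l=1}^\nu q_lX^{i_l}\qquad(q_l\in\Z,\ 0\le q_l<B).
\]
Since $\nu g\ll n^{3/10}$, they satisfy
\[
\|Q\|_x\le2\nu Bx^{r+(\nu+1)g}\le B^{3/2}x^r.
\]
For each $Q$, apply Lemma~\ref{Lemma-reduce} to $b=V_n(Q;x)$, which is $O(x^n\|Q\|_x)$. We obtain an integer $c_Q=O(B^{3/2}x^r)$ and a polynomial $P_Q$ with $\|P_Q\|_x\le x^r$ such that $V_n(Q-c_Q-P_Q;x)=O(t^r)$. There are only $\exp(O(n^{1/2}))$ integers of this size, whereas $B^\nu\ge\exp(n^{8/15})$. Thus two different $Q$ give the same integer. By subtraction, we find a polynomial
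\begin{equation}\label{eq-R}
R=c_0+T\sum_{l=1}^{\ell}c_lX^{i_l}+P
\end{equation}
with $1\le\ell\le\nu$ and $c_0,\ldots,c_\ell\in\Z$ such that
\[
V_n(R;x)=0,\qquad0<|c_\ell|<B,\qquad\|P\|_x\le2x^r,\qquad\|R\|_x\le B^2x^r.
\]
Its degree is $O(\sqrt n)$. Fix one such representation for each $x$, and call $\ell$ the \textit{type} of $x$.

\smallskip
\textit{Step 2: moving the parameter.} Fix $\ell$, and put $i=i_\ell$. Partition $[s,t]$ into the maximal intervals on which all of
\[
h_n,\ h_{n+1},\ \ldots,\ h_{n+i-g}
\]
are constant, and call these intervals \textit{blocks}. Suppose that $x,x'\in\mathcal F_{n,u}$ have type $\ell$ and lie in the same block. We claim that $h_{n+i}(x)=h_{n+i}(x')$.

Put $\Delta_v=h_{n+v}(x')-h_{n+v}(x)$. Then $\Delta_v=0$ for $0\le v\le i-g$. Since $x$ and $x'$ lie in the same $(n+i-g)$-cell, \eqref{C3} gives
\[
|\Delta_v|\ll x^{v-i+g}\qquad(0\le v\le n).
\]
Let $R$ be the polynomial \eqref{eq-R} attached to $x$, and write $P=\sum_vp_vX^v$. The indices $0,i_1,\ldots,i_{\ell-1}$ are at most $i-g$. Hence
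\[
V_n(R;x')=V_n(R;x')-V_n(R;x)=Tc_\ell\Delta_i+\sum_vp_v\Delta_v.
\]
As $i\ge r-u+2g$, the last sum satisfies
\[
\Bigl|\sum_vp_v\Delta_v\Bigr|\ll x^{g-i}\|P\|_x\ll x^{u-g},
\]
and so its absolute value is at most $T/2$ for large $n$. If $\Delta_i\ne0$, it follows that
\[
x^u/2\le|V_n(R;x')|\ll Bt^gx^u.
\]
Here $t^g=B^{o(1)}$. By \eqref{C1}, replacing $x$ by $x'$ changes $x^u$, $x^r$, and $\|R\|_x$ by factors $1+o(1)$. Therefore $R$ satisfies \eqref{eq-ladder} at $x'$, contrary to $x'\in\mathcal F_{n,u}$. This proves the claim.

\smallskip
\textit{Step 3: the measure.} By Step~2, the points of type $\ell$ in any one block are covered by a single $(n+i)$-cell. The left endpoint $z$ of the block is the left endpoint of an $(n+v)$-cell for some $0\le v\le i-g$. By \eqref{C2}, the points of type $\ell$ in this block have outer measure
\[
\ll n^{-1}z^{-n-i}\ll s^{v-i}(n+v)^{-1}z^{-n-v}.
\]
Different blocks have different left endpoints. Summing with the help of \eqref{C4}, we see that the set of all points of type $\ell$ has outer measure $\ll\sum_{v\le i-g}s^{v-i}\ll s^{-g}$. There are $\nu$ types, and \eqref{eq-Fbound} follows.
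\end{proof}

\section{Proof of Theorem~\ref{Theorem-upper}}

Fix $\alpha\in[s,t]$ for which the conclusions of Lemmas~\ref{Lemma-gcd} and~\ref{Lemma-ladder} hold, and write $h_m=h_m(\alpha)$. Let $n$ be large, and let $r$ and $B$ be as in \eqref{eq-parameters}. For $k\ge0$, put
\[
\mathcal V_k=\{V_n(R;\alpha)\colon R\in\Z[X],\ \|R\|_\alpha\le B^k\alpha^r\}.
\]
This is a symmetric set of integers containing $0$. Our aim is to show that
\begin{equation}\label{eq-goal}
\{0,1,\ldots,h_n-1\}\subseteq\mathcal V_{15}.
\end{equation}

By Lemma~\ref{Lemma-ladder}, there are integers $d_0,\ldots,d_{n+r}\in\mathcal V_3$ with $\alpha^u/4\le d_u\le B^2\alpha^u$. In particular, $1\le d_0\le B^2$. Let $0\le u\le n+r$, and let $b$ be an integer with $0\le b\le B^3\alpha^u$. Successive division with remainder by $d_u,d_{u-1},\ldots,d_0$ gives
\begin{equation}\label{eq-greedy}
b=\sum_{v=0}^uc_vd_v+b',\qquad0\le c_v\le B^4,\qquad0\le b'\le B^2,
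\end{equation}
since the first quotient is at most $4B^3$ and the others are at most $4\alpha B^2$. As $n+r+1\le B$, we have $b-b'\in\mathcal V_8$. If moreover $b\in\mathcal V_3$, then $b'$ belongs to
\[
U=\mathcal V_9\cap[-B^2,B^2].
\]

Let $q$ be the greatest common divisor of the elements of $U$. Since $d_0\in U$, we have $q\mid d_0$ and $q\le B^2$. Suppose that $q$ divides $d_0,\ldots,d_u$, where $u<n+r$. We can apply \eqref{eq-greedy} to $b=d_{u+1}\le B^3\alpha^u$, and this shows that $q\mid d_{u+1}$. Thus $q$ divides every $d_u$. Next, for $0\le i\le r$, the number $h_{n+i}=V_n(X^i;\alpha)$ lies in $\mathcal V_0$ and is at most $B^3\alpha^{n+r}$. Hence \eqref{eq-greedy} with $u=n+r$ shows that $q\mid h_{n+i}$. By Lemma~\ref{Lemma-gcd}, we conclude that $q=1$.

It follows that $U$ generates $\Z/d_0\Z$, so every residue class modulo $d_0$ contains a sum of at most $d_0$ elements of $U$. In particular, $1=\sigma+cd_0$, where $\sigma$ is such a sum and $|c|\le B^2+1$. This gives $1\in\mathcal V_{12}$. For $0\le b<h_n$, we apply \eqref{eq-greedy} with $u=n$ and obtain $b-b'\in\mathcal V_8$ and $b'\in\mathcal V_{14}$. This proves \eqref{eq-goal}.

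We now make the coefficients non-negative. Put $A_i=\lfloor B^{15}\alpha^{r-i}\rfloor$, which vanishes for $i>n$, and
\[
Y=\sum_{i\ge0}A_ih_{n+i}\ll nB^{15}\alpha^{n+r}.
\]
By \eqref{eq-goal}, each integer $0\le b<h_n$ has the form $\sum_ip_ih_{n+i}$ with $|p_i|\le A_i$. Hence $Y+b$ is a combination of $h_n,h_{n+1},\ldots$ with non-negative integer coefficients. Adding multiples of $h_n$, we see that every integer not less than $Y$ is such a combination.

Let $H$ be as in the theorem, and let $D$ be large. Take the least $n$ such that $h_m\in H\cap(D,\infty)$ for all $m\ge n$. Then $\alpha^n\asymp D$ and $\alpha^{\sqrt{2n}}\asymp E_\alpha(D)$. Therefore
\[
F(D;H)\le Y\le\alpha^{n+\sqrt{2n}}\exp\bigl(O(n^{1/3})\bigr)=D\,E_\alpha(D)\exp\bigl(O((\log D)^{1/3})\bigr).
\]
Since $F(D;H)$ is non-decreasing in $D$, we obtain \eqref{eq-upperF} for all $D\ge2$, and $F(1;H)$ is finite as well. Finally, $H$ has $O(\log N)$ elements below $N$, so Lemma~\ref{Lemma-pass} and \eqref{eq-upperF} give \eqref{eq-upperW}. This completes the proof of Theorem~\ref{Theorem-upper}, and with it the proofs of Theorems~\ref{Theorem-main1} and~\ref{Theorem-main2}.

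\end{document}
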